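# Optimal control of epidemics on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pandit and Amritkar proposed to fight an epidemic by immunizing the ends of far edges, $m$ vertices per time step. We solve the resulting optimization problem for large Watts–Strogatz networks of degree $k$ and rewiring probability $p$. For $k^{-2}\ll p\ll k^{-1}$, the smallest expected infected fraction that any schedule can achieve is $\sqrt{1-\mu}$, where $\mu<1$ is the fraction of far edges that can be blocked before the epidemic saturates. An explicit schedule that uses only the vertices and edges attains this value. Blocking the same far edges in random order lets almost every vertex be infected. We also find the sharp threshold for complete control when $kp$ is of order one, and show that all schedules are asymptotically equivalent when $kp\gg1$.

---

A few long connections can decide how quickly a disease crosses a large network. On a ring lattice the number of infected vertices grows linearly in time, whereas on a random network it grows exponentially. Watts and Strogatz [1] showed that rewiring a small fraction of the lattice edges gives the second behaviour while keeping the clustering of the first. Pandit and Amritkar [2] identified the responsible connections as *far edges*, which are the local bridges of Granovetter [3]. Their simulations on 1000 vertices indicated that blocking far edges during an outbreak works better than immunizing at random or by degree. They did not specify the order of blocking, nor determine how well the best strategy can do.

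The uncontrolled spread is now well understood [4]. Immunization before an outbreak has been studied by targeting high degrees or bridges [5], by partitioning [6] and by dismantling [7]. In the firefighter problem [8] immunization takes place during the outbreak, but the infected set is known. Allocation among well-mixed subpopulations has also been optimized, and unequal allocations can be best there [9]. We know of no earlier result that gives the optimum for the problem of Ref. [2], in which the network is known, the location of the disease is not, and the campaign has to race the epidemic.

In this paper we determine that optimum. We first give a schedule, called the *sweep*, with a guarantee that holds on every network (Theorem 1). We then prove a lower bound for all schedules on small-world networks, including those that ignore far edges. Together these solve the problem when $k^{-2}\ll p\ll1$ (Theorem 2). For smaller $p$ they fix the necessary rate of immunization up to a constant factor (Theorem 3).

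Consider a graph $G$ with a set $V$ of $n$ vertices. An edge is a *far edge* if its ends have no common neighbour; this is order one in the terminology of Ref. [2]. An edge *meets* a set if it has an end in that set. Let $\Gamma_t$ be the number of vertices in a ball of radius $t$, averaged over the centre. We write $x_+=\max(x,0)$, and "whp" means with probability tending to one as $n\to\infty$.

To generate a small-world network, put $h=k/2$ and join each vertex $i$ of a ring to $i+1,\dots,i+h$. Independently with probability $p$, replace each edge $\{i,i+j\}$ by a *shortcut*, which starts at $i$ and ends at a uniformly random vertex. Loops are ignored and repeated edges are merged. Throughout we assume for this model that

$$k\to\infty,\qquad p\to0,\qquad k=n^{o(1)},\qquad 1/p=n^{o(1)}.$$

The first two limits may be arbitrarily slow. Put

$$c=kp,\qquad S=\frac{nc}{2},\qquad T=\frac{2\ln n}{\ln(1+k^2p)}.$$

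The number of shortcuts is whp $(1+o(1))S$. Also $T\to\infty$ and $T=n^{o(1)}$. A given pair of vertices can become a shortcut through $k$ lattice edges, each with probability $p/n$. Hence

$$\Pr(j\text{ given distinct pairs are all shortcuts})\le(c/n)^j. \tag{1}$$

Our first lemma confirms the observation of Ref. [2] that the fraction of far edges is close to $p$. It also bounds the speed of the spread.

**Lemma 1.** The following hold whp.

(i) The far edges and the shortcuts differ in $o(S)$ edges.

(ii) After the far edges are deleted, every ball of radius $d$ has at most $n^{o(1)}(d+1)$ vertices.

(iii) If $k^2p\to\infty$ and $0<\delta<1$ is fixed, then $\Gamma_t\le n^{1-\delta+o(1)}$ for $t\le(1-\delta)T$. If $k^2p=O(1)$, then $\Gamma_t\le n^{8/9+o(1)}$ for $t\le T/9$.

*Proof.* A lattice edge lies in at least $h-1$ lattice triangles that share no other edge. So the expected number of unrewired far edges is at most $nh(2p)^{h-1}=o(S)$. By (1), the expected number of triangles containing a shortcut is at most $k^2c+kc^2+c^3$. The expected number of loops and repeated edges is $O(k^2)$. Markov's inequality gives (i), and shows that only $y=n^{o(1)}$ shortcuts fail to be far edges. A ball of radius $d$ in the lattice with $y$ added edges has at most $(2y+1)(kd+1)$ vertices, which gives (ii).

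For (iii), split a shortest path into shortcuts and stretches of lattice edges, and record only the ends of the stretches. At most $k$ vertices lie at each positive lattice distance from a given vertex. For $0<z<1$ put $f=1+kz/(1-z)$. Then (1) gives

$$\mathbb E\,\Gamma_t\le z^{-t}\sum_{j\ge0}f^{j+1}(cz)^j.$$

Take $z=1/(4\sqrt{k^2p})$ in the first case and $z=1/(1+4k^2p)$ in the second. In both cases $czf\le1/2$ for large $n$, and $f=n^{o(1)}$. The claims follow from Markov's inequality, using $1+4x\le(1+x)^4$ in the second case. ∎

We now turn to the epidemic of Ref. [2]. A uniformly random seed is infected at time $0$. A vertex infected at time $t-1$ infects all its susceptible neighbours at time $t$ and is then removed. Immunization begins after a delay of $\tau$ steps.

A *schedule* is an ordering of $V$. It may depend on $G$, $m$ and $\tau$, but not on the seed. Let $X_t$ be the set of its first $m(t-\tau)_+$ vertices. These have been immunized before the transmissions of time $t$. Immunization has no effect on a vertex that is already infected.

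Let $\rho$ be the fraction of vertices ever infected, averaged over the seed, and let $\rho^*$ be the minimum of $\rho$ over all schedules. Randomizing the schedule cannot give a mean below $\rho^*$. With $L=\lceil n/m\rceil$, no infection occurs at time $\tau+L$ or later.

A region cannot be protected merely by cutting it off from the rest, because the disease may already be inside. If the far edges within the region are blocked as well, however, the early cases can spread only locally.

**Lemma 2.** Let $F$ be any set of edges, and suppose that balls of radius $L$ in $G-F$ have at most $\sigma$ vertices. For $R\subseteq V$, let $R^\circ$ consist of the vertices whose ball of radius $L$ in $G-F$ lies in $R$. Suppose that $t>\tau$ and that every edge of $F$ meeting $R$ also meets $X_t$. Then the expected number of infected vertices in $R^\circ\cup X_t$ is at most $\sigma\Gamma_t$.

*Proof.* Vertices infected by time $t$ lie within distance $t$ of the seed. They include all infected vertices of $X_t$.

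Suppose $v\in R^\circ$ is infected later, and consider its chain of infection from time $t$ onwards. This chain has fewer than $L$ edges and avoids $X_t$. If it used an edge of $F$, the last such edge would meet $R$ and hence $X_t$, which is impossible. So $v$ is within distance $L$ in $G-F$ of the ball of radius $t$ around the seed. ∎

We use this to construct the sweep. It combines the standard devices of ball growing [10] and greedy peeling [11]. Let $F$ be the set of far edges and choose $0<\epsilon\le1$. All distances in the construction are measured in $G-F$.

1. Start with $U=V$. Pick $v\in U$, and let $U_j$ be the part of $U$ within distance $2jL$ of $v$. Take the least $j\ge0$ with $|U_{j+1}|\le(1+\epsilon)|U_j|$. Call $U_j$ a *kernel* and delete $U_{j+1}$ from $U$. Repeat until $U$ is empty.
2. Distinct kernels are more than $2L$ apart, so their $L$-neighbourhoods are disjoint. Call these neighbourhoods *cells*. Make every other vertex a cell by itself.
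3. Repeatedly choose the remaining cell that minimizes the number of remaining far edges meeting it, divided by its size. List one end of each of these edges, unless an end is already listed. Remove the cell and these edges.
4. List all other vertices in any order.

The construction takes polynomial time. It needs neither $\tau$ nor the underlying lattice.

**Theorem 1.** Let $G$ be any graph with $n\ge3$ and $F\ne\emptyset$. Let $\sigma$ be the largest size of a ball of radius $5L\epsilon^{-1}\ln n$ in $G-F$. For every integer $t>\tau$, the sweep satisfies

$$\rho\le\sqrt{\Big(1-\frac{m(t-\tau)}{|F|}\Big)_+}+\epsilon+\frac{\sigma(\Gamma_t+2)}{n}. \tag{2}$$

*Proof.* In step 1 we have $(1+\epsilon)^j\le n$, so $j\le2\epsilon^{-1}\ln n$. Every cell therefore has at most $\sigma$ vertices. The kernels together contain at least $n/(1+\epsilon)\ge(1-\epsilon)n$ vertices.

Suppose that $a$ vertices and $e$ far edges remain at some stage of step 3. We claim that

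$$e\ge|F|\,(a-\sigma)_+^2/n^2. \tag{3}$$

This holds initially. An edge meets at most two cells, so removing the chosen cell, of size $w\le\sigma$, leaves at least $e(1-2w/a)$ edges. If $a-w\le\sigma$, there is nothing to prove. Otherwise $wa=w(a-\sigma)+w\sigma\le2\sigma(a-\sigma)$, which is equivalent to

$$1-\frac{2w}{a}\ge\Big(1-\frac{w}{a-\sigma}\Big)^2.$$

This proves (3) by induction.

Let $R$ be the union of the cells completed by time $t$. If $R\ne V$, apply (3) just after the removal of the next cell. At that stage $|F|-e>m(t-\tau)$ and $n-|R|\le a+\sigma$. Hence $1-|R|/n$ is at most the square root in (2) plus $2\sigma/n$. This also holds when $R=V$.

The kernels of the completed cells lie in $R^\circ$, so $|R\setminus R^\circ|\le\epsilon n$. Lemma 2 now gives (2). ∎

We can now state the main result. On small-world networks we run the sweep with $\epsilon=1/\ln n$. We assume $\tau\le(1-\gamma)T$ for a fixed $\gamma>0$, and write

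$$B=m(T-\tau)$$

for the number of doses available by time $T$.

For comparison, the *random-order* schedule scans the far edges in uniformly random order. It lists one end of each edge that is not yet blocked, and then the other vertices.

We also need a static quantity. Let $\Phi(b)$ be the minimum of $1-|R\cup X|/n$ over all arcs $R$ of the ring and all sets $X$ of at most $bn$ vertices such that every shortcut meeting $R$ meets $X$. The arc may be empty or the whole ring.

Finally, let $\beta(c)$ be the limit in probability of the fraction of vertices in a minimum vertex cover of the random graph $G(n,c/n)$. This limit exists for every $c$ [12]. For $c\le e$ it is [13]

$$\beta(c)=1-\frac{2W+W^2}{2c},\qquad\text{where } We^W=c.$$

**Theorem 2.** Suppose $k^2p\to\infty$. All limits of $\rho$ and $\rho^*$ below are in probability.

(a) If $kp\to0$ and $B/S\to\mu\in(0,\infty)$, then

$$\rho^*\to\sqrt{(1-\mu)_+},$$

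and the sweep attains this limit. The random-order schedule has $\rho\to1$ for $\mu<1$ and $\rho\to0$ for $\mu>1$.

(b) If $kp\to c_0\in(0,\infty)$ and $B/n\to b\in(0,\infty)$, then for each fixed $0<\epsilon<b$, whp

$$\Phi(b+\epsilon)-\epsilon\le\rho^*\le\Phi(b-\epsilon)+\epsilon.$$

Moreover $\rho^*\to0$ if $b>\beta(c_0)$, whereas whp $\rho^*\ge\beta(c_0)-b-o(1)$ if $b<\beta(c_0)$.

(c) If $kp\to\infty$ and $B/n\to b\in(0,\infty)$, then whp every schedule has $\rho=(1-b)_++o(1)$.

For example, suppose in case (a) that there is time to block three quarters of the far edges. Random order then saves a vanishing fraction of the network. The sweep saves half of it, and no schedule saves asymptotically more.

The difficulty in the lower bound is that a schedule might gain time by slowing the epidemic. We show that the gain is only $o(T)$. For this we need two expansion properties, both obtained by the usual union bounds.

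Divide the ring into $N=\lfloor n/\ell\rfloor$ *blocks* of $\ell$ or $\ell+1$ consecutive vertices, where $h\le\ell=n^{o(1)}$. Put $r=\ell c$, so that $Nr\le2S$ and $Nr\sim2S$.

**Lemma 3.** Suppose $r\to\infty$. Fix $0<\eta<1$, and put $g=\lceil\eta r\rceil$ and $\delta=\eta^2/10$. The following hold whp.

(i) For every set of $j\ge1$ blocks and every set of $gj\le\delta N$ blocks, fewer than $4gj$ shortcuts have one end in the first set and the other end in the second.

(ii) Uniformly over all unions of blocks $A,A'$, the number of shortcuts that start in $A$ and end in $A'$ is $S|A||A'|/n^2+o(S)$. If $c\to\infty$, this holds for all vertex sets.

*Proof.* For (i), put $x=gj/N$. The count is a sum of independent indicators with mean at most $2rjx$. It reaches $4gj$ with probability at most $(ex/2\eta)^{4gj}$. There are at most $\binom{N}{gj}^2\le(e/x)^{2gj}$ pairs of sets. The product of these bounds is

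$$\big(e^6x^2/16\eta^4\big)^{gj}\le2^{-gj},$$

whose sum over $j\ge1$ tends to zero.

For (ii), the count is binomial with mean $S|A||A'|/n^2$. For $0<\epsilon<1$, a deviation of $\epsilon S$ has probability at most $2e^{-\epsilon^2S/3}$. There are $4^N$ pairs of sets, and $N=o(S)$. If $c\to\infty$, then also $n=o(S)$, and we can sum over all $4^n$ pairs. ∎

The next lemma is an approximate converse of Lemma 2. Apart from the immunized vertices themselves, a schedule can save only a region in which nearly all shortcuts are blocked in time.

**Lemma 4.** Suppose $k^2p\to\infty$ and $B=O(\min(S,n))$. Take $\ell=h$, fix $0<\epsilon<1$, and put $t_1=\lfloor(1+\epsilon)T\rfloor$. Whp, for every schedule there is a union of blocks $R$ such that, with $X=X_{t_1}$, at most $\epsilon S$ shortcuts meet $R$ without meeting $X$, and

$$\rho\ge1-|R\cup X|/n-o(1). \tag{4}$$

The error term is uniform over schedules.

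*Proof.* Here $r=k^2p/2\to\infty$ and $c^2/r=2p\to0$. We can therefore choose $K=\omega\max(1,c)$ with $\omega\to\infty$ so slowly that $K^2=o(r)$ and $\omega=o(T)$. Since $m=O(\min(S,n)/T)$, this gives

$$K=o(h),\qquad K^2N=o(S),\qquad Km=o(S). \tag{5}$$

Call a vertex *heavy* if it is an end, before or after rewiring, of more than $K$ rewired edges. The mean of this count is at most $3c/2$. Conditioning on the outcome of one rewiring raises it by at most one. By Markov's inequality, whp there are $o(n)$ heavy vertices and they meet $o(S)$ shortcuts.

Each block was a clique before rewiring. So a vertex that is not heavy is adjacent to all but at most $K$ other vertices of its block, and it meets at most $K$ shortcuts. Assume these properties, and those of Lemma 3 with $\eta=\epsilon/20$. The rest of the argument is deterministic.

Fix a schedule. Call a vertex *usable* if it is neither heavy nor in $X$. Call a shortcut *live* if both its ends are usable. Repeatedly delete any block that meets fewer than $9g$ remaining live shortcuts, together with those shortcuts. Let $R$ be the union of the deleted blocks, and call the other blocks the *core*. The number of shortcuts that meet $R$ but not $X$ is at most

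$$9gN+o(S)\le(18\eta+o(1))S\le\epsilon S.$$

To prove (4), it suffices to show that each usable vertex $v$ of the core is infected from all but $o(n)$ seeds.

Let $\mathcal A_i$ be the set of core blocks containing a vertex joined to $v$ by a path of usable vertices of length at most $2i$. Choose one such vertex $u$ in each of these blocks. At most $K^2\le g$ live shortcuts meet the block at a vertex that is neither $u$ nor a neighbour of $u$. So at least $8g$ live shortcuts lead from this block into $\mathcal A_{i+1}$.

Any $j$ blocks of $\mathcal A_i$ are therefore joined to $\mathcal A_{i+1}$ by at least $4gj$ distinct shortcuts. Lemma 3(i) forces $|\mathcal A_{i+1}|>gj$ whenever $1\le j\le|\mathcal A_i|$ and $gj\le\delta N$. As $g=o(N)$, we obtain

$$|\mathcal A_{i+1}|\ge\min\big(g|\mathcal A_i|,\ \delta N/2\big). \tag{6}$$

Take $i=\lceil\ln n/\ln g\rceil$. Then $|\mathcal A_i|\ge\delta N/2$ and $2i+3=(1+o(1))T\le t_1$.

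Now consider the shortcuts that start in the blocks of $\mathcal A_i$. Discard those that meet a heavy vertex or $X_2$. Also discard those whose starting vertex is neither the chosen vertex $u$ of its block nor a neighbour of $u$. By (5), at most $o(S)+2mK+K^2N=o(S)$ shortcuts are discarded.

Let $Z$ be the union of the blocks in which none of the retained shortcuts ends. Only $o(S)$ shortcuts go from $\mathcal A_i$ to $Z$, so Lemma 3(ii) gives $|Z|=o(n)$. Every other block contains the end $w$ of a retained shortcut $w'w$. All but at most $K$ vertices of that block are equal or adjacent to $w$.

Thus, for all but $o(n)$ seeds $s$, there is a sequence

$$s,\ w,\ w',\ u,\ \dots,\ v$$

of at most $2i+3$ steps in which consecutive vertices are equal or adjacent. Here $w,w'\notin X_2$, and the vertices from $u$ onwards are outside $X_{t_1}$. So the vertex in position $j\ge1$ is not immunized by time $j$. By induction it is infected at time $j$ or earlier. In particular $v$ is infected. ∎

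*Proof of Theorem 2.* We use $t_0=\lfloor(1-\epsilon)T\rfloor$ for the upper bounds and $t_1$ for the lower bounds, with $\epsilon$ fixed and small. At both times the number of doses available is $(1+O(\epsilon))B$, with constants depending on $\gamma$. In all three cases $L=n^{o(1)}$, and Lemma 1 gives $\Gamma_{t_0}\le n^{1-\epsilon+o(1)}$.

(a) By Lemma 1, $\sigma=n^{o(1)}$ and $|F|\sim S$. Apply Theorem 1 at time $t_0$ and then let $\epsilon\to0$. This shows that the sweep has $\rho\le\sqrt{(1-\mu)_+}+o(1)$.

For the lower bound, the expected number of pairs of shortcuts with a common end is $O(nc^2)=o(S)$. Since $d\le1+\binom d2$ for every integer $d\ge0$, whp

$$\text{every vertex set }Y\text{ meets at most }|Y|+o(S)\text{ shortcuts.} \tag{7}$$

Take any schedule, with $R$ and $X$ from Lemma 4. By (7), at least $(1-\mu-O(\epsilon))S$ shortcuts have both ends outside $R$. Lemma 3(ii) then gives

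$$(1-|R|/n)^2\ge1-\mu-O(\epsilon).$$

As $|X|=o(n)$, inequality (4) gives the matching bound when $\epsilon\to0$.

Next consider the random-order schedule. If $\mu>1$, all far edges are blocked by time $t_0$, and Lemma 2 with $R=V$ gives $\rho\to0$.

If $\mu<1$, put $\mu'=(1+\mu)/2$. By (7) and Lemma 1(i), the set $X$ meets at most $|X|+o(S)<\mu'S$ far edges. So the scan has not passed position $\mu'S$ by time $t_1$. Each vertex of $X$ accounts for a different scanned edge. Hence only $o(S)$ far edges after that position meet $X$.

By the hypergeometric tail bound and Lemma 3(ii), whp each of the $2^N=e^{o(S)}$ unions of blocks $R$ meets at least $(1-\mu')S|R|/n-o(S)$ far edges after that position. The set $R$ of Lemma 4 therefore has $(1-\mu')|R|/n\le\epsilon+o(1)$. By (4), $\rho\to1$.

(b) For the upper bound, take an optimal pair $(R,X)$ for a budget slightly below $b$, and put $X$ first in the schedule. Then $X\subseteq X_{t_0}$ if $\epsilon$ is small enough. Apply Lemma 2 with $F$ the set of shortcuts. Here $\sigma\le kL+1$ and $|R\setminus R^\circ|\le kL$, so $\rho\le1-|R\cup X|/n+o(1)$.

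For the lower bound we must compare unions of blocks with arcs. Let $\Psi(R,u)$ be the least size of a set $X$ that contains an end of every shortcut meeting $R$ and satisfies $n-|R\cup X|\le u$. Changing one shortcut changes $\Psi$ by at most one.

Condition on the number $M\le cn$ of shortcuts. Their joint law is invariant under permutations of $V$. So the conditional mean of $\Psi(R,u)$ depends on $R$ only through $|R|$.

Expose the rewired edges and their new ends one at a time, in random order. Any two outcomes of a step can be coupled, by exchanging the two lattice edges concerned, so that the final lists differ in at most two entries. Azuma's inequality then bounds the probability of a deviation $\epsilon n$ by $2e^{-\epsilon^2n/8c}$. There are only $e^{o(n)}$ choices of $u$ and of an arc or union of blocks $R$. Hence whp, for every $u$, replacing a union of blocks by an arc of the same size changes $\Psi$ by at most $2\epsilon n$.

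Now take $R$ and $X$ from Lemma 4. Add to $X$ one end of each of the at most $\epsilon S$ exceptional shortcuts. By (4), $\Psi(R,u)\le(b+O(\epsilon))n$ for some $u\le(\rho+o(1))n$. The same holds for an arc, so $\Phi(b+O(\epsilon))\le\rho+o(1)$. Rescaling $\epsilon$ gives the stated bounds.

To locate the threshold, replace each rewiring indicator by a Poisson variable of mean $p$. This alters $O(nhp^2)=o(n)$ shortcuts in expectation. It turns the graph of shortcuts into $G(n,1-e^{-c/n})$, which can be coupled to differ from $G(n,c_0/n)$ in $o(n)$ edges. So a minimum vertex cover of the shortcuts has $(\beta(c_0)+o(1))n$ vertices whp.

Taking $R=V$ shows that $\Phi(b')=0$ for $b'>\beta(c_0)$. Conversely, for any admissible pair the set $X\cup(V\setminus R)$ covers all shortcuts. Hence $\Phi(b')\ge\beta(c_0)-b'-o(1)$.

(c) On average at most $\Gamma_{t_0}=o(n)$ vertices of $X_{t_0}$ are infected. So every schedule has $\rho\le(1-b)_++O(\epsilon)$. In Lemma 4, the set $R\setminus X$ spans at most $\epsilon S$ shortcuts. The last part of Lemma 3(ii) gives $|R\setminus X|\le(\sqrt\epsilon+o(1))n$. By (4), $\rho\ge1-b-O(\sqrt\epsilon)$. ∎

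When $k^2p$ is bounded, blocking a fraction of the shortcuts can slow the epidemic appreciably. We do not obtain the exact optimum in this range, but the sweep still works at the optimal order of the rate.

**Theorem 3.** Suppose $k^2p=O(1)$ and $\tau=o(T)$. If $mT/S\to\mu\in(0,\infty)$, then whp the sweep has $\rho\le\sqrt{(1-\mu/9)_+}+o(1)$. If $mT/S\to0$, then $\rho^*\to1$ in probability.

*Proof.* The first claim follows from Lemma 1 and Theorem 1 with $t=\lfloor T/9\rfloor$.

For the second, choose $\ell$ so that $r=\ell c\to\infty$ slowly enough that $r=o(h)$ and $rmT=o(S)$. Then $\ell/h\to\infty$. Put $t_2=\lceil(4\ell/h)\ln n\rceil=O(rT)$. For any schedule, $X=X_{t_2}$ has $o(S)$ vertices.

Call a vertex *damaged* if it is in $X$ or has lost a lattice edge. There are $O(S)=O(Nr)$ damaged vertices. So only $o(N)$ blocks contain $h/4$ or more of them, and we discard these blocks.

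In every other block we can choose undamaged vertices, with successive spacings between $h/2$ and $h$, so that each vertex of the block is within ring distance $h$ of a chosen one. Any two vertices of the block outside $X$ are then joined by a path of length at most $3\ell/h$ that avoids $X$. Call these vertices usable. Since $c\to0$, (7) applies. Together with Lemma 3(ii), it shows that all but $o(S)$ shortcuts are live.

Form the core as in Lemma 4, with any fixed $\eta$. At most $(18\eta+o(1))S$ shortcuts meet its complement. By Lemma 3(ii), the core has at least $(1-18\eta-o(1))n$ usable vertices.

Start from any such vertex $v$, and explore in rounds of at most $4\ell/h$ steps. In one round we can cross a block and follow any of its live shortcuts. So Lemma 3(i) again gives (6), and $\lceil\ln n/\ln g\rceil$ rounds reach $\delta N/2$ blocks. By Lemma 3(ii), the next round reaches all but $o(N)$ blocks. One more round reaches all their usable vertices.

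Thus all but $o(n)$ seeds are joined to $v$ by a path of length at most $t_2$ that avoids $X$. This gives $\rho\ge1-18\eta-o(1)$ for every schedule, and $\eta$ is arbitrary. ∎

To conclude, far edges are the right target for immunization when $k^{-2}\ll p\ll k^{-1}$. No schedule is asymptotically better than one built from them, and complete control sets in at the rate $m\sim S/(T-\tau)$. Below this rate the order of blocking decides the outcome. Completing one region after another saves the optimal fraction $1-\sqrt{1-\mu}$, while random order saves almost nothing. When $kp$ is of order one, the critical rate becomes $n\beta(kp)/(T-\tau)$. When $kp$ is large, knowledge of the network gives no advantage.

The guarantee (2) holds for every finite network. Our lower bounds are asymptotic, require $k\to\infty$, and concern the fully infectious epidemic of Ref. [2]. The exact optimum for fixed $k$, or for bounded $k^2p$, remains open.
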